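\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\QSZK}{\mathsf{QSZK}}
\newcommand{\BQPpoly}{\mathsf{BQP/poly}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Maj}{Maj}
\allowdisplaybreaks

\title{No-Cloning and the Limits of\\ Computational Quantum Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum secret can be shared according to an access structure if and only if no two
authorized sets are disjoint. For classical secrets, cryptographic assumptions give shares
about as long as the secret for every structure in monotone $\mathsf P$, and efficient schemes
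for all of monotone $\NP$. We show that both statements fail for a single copy of a quantum
secret.

First, for an explicit $K$-user structure with a formula of size $O(K^2)$, the optimal number of
share qubits per secret qubit is $\Theta(K^2)$. The converse is unconditional. It holds for all
secret lengths, with constant error, with unlimited classical shares, and under any notion of
security. Second, there is no general efficient scheme for the no-cloning structures in monotone
$\NP$ unless $\NP\subseteq\BQPpoly$. Even separate schemes for the individual structures would
imply $\NP\cap\coNP\subseteq\QSZK$. Third, some no-cloning structure in monotone $\mathsf P$
requires $2^{K^{\Omega(1)}}$ qudits in every stabilizer scheme.
\end{abstract}

\newpage
\section{Introduction}
Quantum secret sharing \cite{CGL} distributes an unknown state among $K$ users so that only the
authorized sets of users can recover it. Two disjoint authorized sets would yield two copies of
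the state, and this is the only obstruction \cite{Gottesman,Smith}. The general constructions,
however, have shares of exponential size. This work asks how much can be saved when security is
required only against efficient adversaries.

For classical secrets the savings are large. One-way functions give an efficient scheme for any
structure with a small monotone circuit (Yao, see \cite{Vinod}). Encrypting a long secret and
sharing only the key then makes each share asymptotically no longer than the secret
\cite{Krawczyk}. With witness encryption, one efficient scheme handles all of monotone $\NP$
\cite{KNY}. \c{C}akan, Goyal, Liu-Zhang and Ribeiro \cite{CGLR} initiated the quantum theory.
They encrypt the state with a classical key, as in \cite{NMI}, share the key computationally, and
protect the ciphertext with a quantum erasure code. This gives efficient schemes when, for
example, every authorized set contains more than half of the users. For general structures in
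monotone $\mathsf P$ and monotone $\NP$, their dealer needs several copies of the secret (see
\cite{CMZ} for more on that model). They leave open whether the classical results hold for all
no-cloning structures when the dealer has one copy.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Set & Complement & Which one is authorized & What the set learns\\ \hline
$\{p\}$ & $\{a,b,q\}$ & the complement & nothing\\
$\{a,p\}$ & $\{b,q\}$ & the set & everything\\
$\{b,p\}$ & $\{a,q\}$ & the set & everything\\
$\{a,b,p\}$ & $\{q\}$ & the set & everything\\ \hline
\end{tabular}
\caption{The structure with minimal authorized sets $\{a,p\}$, $\{b,p\}$, $\{p,q\}$,
$\{a,b,q\}$. The last column follows from correctness alone.}
\label{tab:ex}
\end{table}

Table~\ref{tab:ex} shows the difficulty. Since $\{a,b,q\}$ recovers the state, User $p$ has no
information about it, whatever its computing power and even if all classical keys are published.
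So every correct scheme contains an information theoretic sharing for the function $a\vee b$. Any
monotone function can take the place of $a\vee b$.

We use this observation to answer the question on share length in the negative. For a recursively
defined function, the average share must be $\Omega(K)$ times as long as the secret. To our
knowledge, the best earlier quantum bound is Sarvepalli's $\Omega(K/\log K)$ on the largest share
of a perfect scheme \cite{Sarvepalli}, which adapts the classical bound of Csirmaz \cite{Csirmaz}.
The closest earlier work is that of Williamson \cite{Williamson}, who removed the logarithm for
perfect classical schemes. Our converse is a quantum counterpart of his bound, proved for a
different structure by a short induction on conditional mutual information. The classical bound
disappears under computational security, whereas the quantum one persists.

We also answer the question on monotone $\NP$ in the negative, assuming only that $\NP$ is hard
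for quantum circuits. If that assumption is false, then no one-way function is secure against
quantum circuits, and the cryptography behind \cite{KNY} is unavailable anyway. For the existence
of polynomial size schemes in monotone $\mathsf P$, our answer is partial and covers stabilizer
schemes only.

\section{Problem Statement}
All systems are finite dimensional and logarithms are to base $2$. We write $H$ for von Neumann
entropy, $I$ for quantum (conditional) mutual information, $h$ for binary entropy, and
$\Delta(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$ for trace distance.

\subsection{Quantum Secret Sharing with Free Classical Data}
An access structure $\Gamma$ on $K$ users is a nonempty family of nonempty sets of users that is
closed under taking supersets. It is \emph{no-cloning} if any two of its members intersect. It is
\emph{self-dual} if for every set $\cT$ it contains exactly one of $\cT$ and $\cT^c$. Self-dual
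structures are no-cloning.

The secret is a system $W$ of dimension $D\ge2$, and $L\triangleq\log D\ge1$. The dealer applies a
quantum channel to $W$ and obtains shares $Q_1,\dots,Q_K$ together with a classical variable $C$.
User $k$ receives $Q_k$, and every user receives $C$. Write $Q_{\cT}=(Q_k)_{k\in\cT}$.

Following \cite{Imai}, we let $W$ be one half of a maximally entangled state $\Phi$, whose other
half is a reference system $E$. Entropies refer to the resulting state of $E,Q_1,\dots,Q_K,C$. The
scheme has error $\epsilon$ if every $\cT\in\Gamma$ has a decoding channel from $Q_{\cT}C$ to a
system $\widehat W$ of dimension $D$ whose output $\tau$ satisfies
\begin{equation}\label{eq:corr}
\mbox{[Correctness]}\qquad \Tr\big(\Phi\,\tau_{E\widehat W}\big)\ge1-\epsilon .
\end{equation}
Unless stated otherwise, $\epsilon=1/25$. The rate of the scheme is
\begin{equation}
R\triangleq\frac1L\sum_{k=1}^K\log\dim Q_k ,
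\end{equation}
and $R^*(\Gamma)$ is the infimum of $R$ over all $D$ and all schemes.

The size of $C$ is not charged, and no security constraint is imposed. A perfectly, statistically
or computationally secure scheme fits this model after its classical shares, if any, are moved into
$C$. Our impossibility results therefore apply to all such schemes.

We call a scheme a \emph{stabilizer scheme} if $D$ is prime, $\epsilon=0$, and the dealer acts as
follows. It samples $C$ independently of $W$. It applies a Clifford circuit, which may depend on
$C$, to $W$ and to ancillary $D$-dimensional qudits in the state $|0\rangle$. It then gives each
output qudit to one user or discards it. A quantum one-time pad followed by a stabilizer code has
this form.

\subsection{Efficient Schemes for Monotone $\NP$}
Here the secret is one qubit. A Boolean circuit $V(\cT,w)$ describes the family
\begin{equation}
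\Gamma_V\triangleq\{\cT:\ V(\cT,w)=1\mbox{ for some }w\}.
\end{equation}
A sequence of access structures is in monotone $\NP$ if it is described by circuits that can be
generated in polynomial time. It is in monotone $\mathsf P$ if membership is decided by monotone
circuits of polynomial size.

A \emph{general scheme for monotone $\NP$} is a pair of quantum polynomial time algorithms. The
sharing algorithm takes $V$ and $W$, and outputs $Q_1,\dots,Q_K,C$. The decoding algorithm takes
$V,\cT,w,Q_{\cT},C$, and outputs a qubit $\widehat W$. We require (\ref{eq:corr}) whenever
$\Gamma_V$ is a no-cloning access structure and $V(\cT,w)=1$. On other inputs, the algorithms only
have to halt in polynomial time with outputs of the right format. This is the interface of the
classical scheme of \cite{KNY}. If there is a security parameter, we set it to the size of $V$.

\section{Main Result}
The three theorems below concern the rate, monotone $\NP$, and monotone $\mathsf P$, in this
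order.

\begin{theorem}\label{thm:rate}
For every $K=2^{j+3}-4$, $j\ge0$, there is an explicit self-dual structure $\Gamma$ on $K$ users,
with a monotone formula of size $O(K^2)$, such that
\begin{equation}
\frac{(K+4)^2}{64}\le R^*(\Gamma)\le\frac{(K+4)^2}{8}.
\end{equation}
In every scheme for $\Gamma$, some user holds at least $(K+4)L/24$ qubits. The upper bound holds
with zero error, perfect security and no classical data.
\end{theorem}

Section~\ref{sec:converse} proves the lower bounds and Section~\ref{sec:ach} proves the upper
bound. Adding dummy users gives the order $\Theta(K^2)$ for every $K\ge4$.

\begin{theorem}\label{thm:np}
(a) If there is a general scheme for monotone $\NP$, then $\NP\subseteq\BQPpoly$.

(b) For every language $\mathcal L\in\NP\cap\coNP$, there is a sequence of no-cloning structures
in monotone $\NP$ with the following property. If it has schemes whose sharing circuits can be
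generated in polynomial time, then $\mathcal L\in\QSZK$. The decoders may be inefficient.
\end{theorem}

Here $\BQPpoly$ is the class decided with bounded error by non-uniform quantum circuits of
polynomial size, and $\QSZK$ is (honest verifier) quantum statistical zero knowledge. Part (b)
addresses schemes that are designed for one structure at a time. The inclusion
$\NP\cap\coNP\subseteq\QSZK$ fails relative to an oracle \cite{MW}. Theorem~\ref{thm:np} is proved
in Section~\ref{sec:np}.

\begin{theorem}\label{thm:stab}
There is a sequence of self-dual structures in monotone $\mathsf P$ for which every stabilizer
scheme, in any prime dimension, has rate $2^{K^{\Omega(1)}}$.
\end{theorem}

Section~\ref{sec:stab} deduces Theorem~\ref{thm:stab} from a lower bound of Pitassi and Robere
\cite{PR}.

\section{Proof of Theorem \ref{thm:rate}: Converse}\label{sec:converse}
We begin with the general form of Table~\ref{tab:ex}. Let $f$ be a non-constant monotone Boolean
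function on the subsets of a set $\mathcal P$ of users. Its dual is
$f^*(\cU)\triangleq1-f(\mathcal P\setminus\cU)$. Add two users $p,q$, and let $\Gamma_f$ be the
structure with indicator function
\begin{equation}\label{eq:gammaf}
(p\wedge q)\vee(p\wedge f)\vee(q\wedge f^*).
\end{equation}
A set that contains both $p$ and $q$ is authorized, and its complement is not. For
$\cU\subseteq\mathcal P$, the set $\cU\cup\{p\}$ is authorized exactly when $f(\cU)=1$, and its
complement is authorized exactly when $f(\cU)=0$. Hence $\Gamma_f$ is self-dual. Exchanging AND
and OR gates turns a formula or circuit for $f$ into one for $f^*$, so (\ref{eq:gammaf}) is larger
than $f$ by only a constant factor.

That recovery by a set forces secrecy for its complement is well known \cite{CGL,Imai}. We need
the following version, which allows error and public classical data.

\begin{lemma}\label{lem:forced}
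Consider a scheme with error $\epsilon\le1/2$, and put $\delta=2\epsilon L+h(\epsilon)$. Then
\begin{align}
\cT\in\Gamma&\ \Rightarrow\ I(E;Q_{\cT}C)\ge2L-\delta,\label{eq:yes}\\
\cT^c\in\Gamma&\ \Rightarrow\ I(E;Q_{\cT}C)\le\delta.\label{eq:no}
\end{align}
For $\epsilon=1/25$ we have $\delta\le L/3$.
\end{lemma}

\begin{proof}
Let $\cT\in\Gamma$, let $\tau$ be the decoded state, and let
$F=\Tr(\Phi\tau_{E\widehat W})\ge1-\epsilon$. The state $\tau_E$ is maximally mixed, so
$\Tr\big(\Phi(\tau_E\otimes\tau_{\widehat W})\big)=D^{-2}$. Apply data processing for relative
entropy, first to the decoder and then to the measurement $\{\Phi,\mathbf 1-\Phi\}$. This gives
\[
I(E;Q_{\cT}C)\ge F\log\frac{F}{D^{-2}}+(1-F)\log\frac{1-F}{1-D^{-2}}\ge2FL-h(F)\ge2L-\delta .
\]
Next let $\cT^c\in\Gamma$. Since $C$ is classical, it has a copy $C'$. Weak monotonicity states
that $H(E|Q_{\cT}C)+H(E|Q_{\cT^c}C')\ge0$, which is
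\[
I(E;Q_{\cT}C)+I(E;Q_{\cT^c}C')\le2L.
\]
So (\ref{eq:no}) follows from (\ref{eq:yes}). Finally $h(1/25)<1/4\le L/4$ and $2/25+1/4<1/3$.
\end{proof}

Let $(Q_k)_{k\in\mathcal P}$, $Y$ and $E$ be disjoint systems. We say that the shares
\emph{realize $f$ given $Y$} if, for all $\cU\subseteq\mathcal P$,
\begin{equation}\label{eq:realize}
I(E;Q_{\cU}Y)\ge 5L/3\ \mbox{ if }f(\cU)=1,\qquad
I(E;Q_{\cU}Y)\le L/3\ \mbox{ if }f(\cU)=0.
\end{equation}
By Lemma~\ref{lem:forced}, in every scheme for $\Gamma_f$ the shares realize $f$ given $Y=Q_pC$.
In the rest of this section, a user or a set of users inside an information quantity stands for
its shares.

\begin{lemma}\label{lem:or}
If the shares of two users $a,b$ realize $a\vee b$ given $Y$, then $I(a;b|Y)\ge L$.
\end{lemma}

\begin{proof}
Expanding both sides into entropies verifies the identity
\[
I(a;b|Y)=I(a;b|YE)+I(E;aY)+I(E;bY)-I(E;Y)-I(E;abY).
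\]
Strong subadditivity gives $I(a;b|YE)\ge0$, and $I(E;abY)\le2\log\dim E=2L$. By
(\ref{eq:realize}), the right side is at least $5L/3+5L/3-L/3-2L=L$.
\end{proof}

The plan is to fit quadratically many instances of Lemma~\ref{lem:or} into a single mutual
information term. The case $K=12$ already contains the whole mechanism.

\subsection{Example: $K=12$ and $R\ge4$}
Take ten users $a_i,b_l,s_{il},t_i$, where $i,l\in\{1,2\}$, and the function
\begin{equation}\label{eq:f2}
f=\bigvee_{i,l\in\{1,2\}}t_i\wedge s_{il}\wedge(a_i\vee b_l).
\end{equation}
Consider a scheme for $\Gamma_f$. Put $G_i=\{a_i,s_{i1},s_{i2}\}$ and $Y=Q_pC$.

{\it Step 1}: Split $G_1G_2$ by the chain rule. In each part, move one of $t_1,t_2$ into the
conditioning and discard the other. With $Y_1=t_1Y$ and $Y_2=t_2G_1Y$,
\begin{align}
I(b_1b_2t_1t_2;G_1G_2|Y)&=I(b_1b_2t_1t_2;G_1|Y)+I(b_1b_2t_1t_2;G_2|G_1Y)\notag\\
&\ge I(b_1b_2;G_1|Y_1)+I(b_1b_2;G_2|Y_2).\label{eq:step1}
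\end{align}

{\it Step 2}: Do the same with the two sides exchanged. For $i=1,2$,
\begin{equation}\label{eq:step2}
I(G_i;b_1b_2|Y_i)\ge I(a_i;b_1|s_{i1}Y_i)+I(a_i;b_2|s_{i2}b_1Y_i).
\end{equation}

{\it Step 3}: In each of the four terms from (\ref{eq:step2}), the users in the conditioning do
not satisfy (\ref{eq:f2}), and they do once either argument is added. By Lemma~\ref{lem:or}, the
left side of (\ref{eq:step1}) is at least $4L$. A conditional mutual information is at most twice
the number of qubits in either argument. So each argument has at least $2L$ qubits, and $R\ge4$.

\begin{remark}
The chain rule forces us to condition on all of $G_1$ in the second term of (\ref{eq:step1}).
This is harmless because $G_1$ is useless without $t_1$. User $t_1$ can be discarded because it
sits on the \emph{opposite} side of the mutual information. Thus we can double the bound by
doubling one side and adding only two users to the other.
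\end{remark}

\subsection{General Proof: $R\ge(K+4)^2/64$}
We define disjoint sets of users $\cA_m,\cB_m$ and a monotone formula $f_m(\cA_m,\cB_m)$. Start
with $\cA_0=\{a\}$, $\cB_0=\{b\}$ and $f_0=a\vee b$. Given level $m$, take two disjoint copies
$\cB^1,\cB^2$ of $\cB_m$ and two new users $s_1,s_2$, and set
\begin{gather}
f_{m+1}=\big(s_1\wedge f_m(\cA_m,\cB^1)\big)\vee\big(s_2\wedge f_m(\cA_m,\cB^2)\big),
\label{eq:rec}\\
\cA_{m+1}=\cB^1\cup\cB^2,\qquad \cB_{m+1}=\cA_m\cup\{s_1,s_2\}.
\end{gather}
The two sides take turns being doubled, and $f_2$ is the function (\ref{eq:f2}). We have
$|\cA_{m+2}|=2|\cA_m|+4$ and $|\cB_{m+2}|=2|\cB_m|+2$, so
\begin{equation}\label{eq:sizes}
|\cA_{2j}|=5\cdot2^j-4,\qquad|\cB_{2j}|=3\cdot2^j-2.
\end{equation}
The number $\ell_m$ of leaves of $f_m$ satisfies $\ell_0=2$ and $\ell_{m+1}=2\ell_m+2$, so
\begin{equation}\label{eq:leaves}
\ell_m=2^{m+2}-2 .
\end{equation}
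The structure in Theorem~\ref{thm:rate} is $\Gamma=\Gamma_{f_{2j}}$. It has $K=2^{j+3}-4$ users and
a formula of size $O(4^j)=O(K^2)$.

\begin{lemma}\label{lem:rec}
For every $m\ge0$ and every system $Y$, if the shares of $\cA_m\cup\cB_m$ realize $f_m$ given $Y$,
then
\begin{equation}\label{eq:main}
I(\cA_m;\cB_m|Y)\ge2^mL .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$.

{\it Base case:} For $m=0$ this is Lemma~\ref{lem:or}.

{\it Induction step:} Assume the lemma for $m$, and let the shares realize $f_{m+1}$ given $Y$.
For any disjoint systems, the chain rule and strong subadditivity give
\begin{equation}\label{eq:drop}
I(ASS';B|Z)=I(S;B|Z)+I(A;B|SZ)+I(S';B|ASZ)\ge I(A;B|SZ).
\end{equation}
Therefore
\begin{align}
I(\cA_{m+1};\cB_{m+1}|Y)&=I(\cA_ms_1s_2;\cB^1|Y)+I(\cA_ms_1s_2;\cB^2|\cB^1Y)\notag\\
&\overset{(\ref{eq:drop})}{\ge}I(\cA_m;\cB^1|s_1Y)+I(\cA_m;\cB^2|s_2\cB^1Y).\label{eq:two}
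\end{align}
By (\ref{eq:rec}),
\begin{align*}
f_{m+1}(\cU\cup\{s_1\})&=f_m(\cU)&&\mbox{for all }\cU\subseteq\cA_m\cup\cB^1,\\
f_{m+1}(\cU\cup\{s_2\}\cup\cB^1)&=f_m(\cU)&&\mbox{for all }\cU\subseteq\cA_m\cup\cB^2,
\end{align*}
because $s_2$ is absent in the first line and $s_1$ is absent in the second. So the shares of
$\cA_m\cup\cB^1$ realize $f_m$ given $s_1Y$, and those of $\cA_m\cup\cB^2$ realize $f_m$ given
$s_2\cB^1Y$. By the induction hypothesis, each term in (\ref{eq:two}) is at least $2^mL$.
\end{proof}

Now take any scheme for $\Gamma$, and apply Lemma~\ref{lem:rec} with $m=2j$ and $Y=Q_pC$. Since
$I(A;B|Y)=H(A|Y)-H(A|BY)\le2\log\dim A$, and likewise for $B$,
\begin{equation}
\sum_{k\in\cA_{2j}}\log\dim Q_k\ge\frac{4^jL}{2},\qquad
\sum_{k\in\cB_{2j}}\log\dim Q_k\ge\frac{4^jL}{2}.
\end{equation}
Adding the two bounds gives $R\ge4^j=(K+4)^2/64$. By (\ref{eq:sizes}), $\cB_{2j}$ has fewer than
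$3\cdot2^j$ users, so one of them holds at least $2^jL/6=(K+4)L/48$ qubits.

To obtain the stated bound on the largest share, we use the following sharper count. Put
$\cB=\cB_{2j}$ and $\cA=\cA_{2j}$. For $j=0$ the bound $4^jL/2$ on the single user in $\cB$ already
exceeds $(K+4)L/24=L/3$. Let $j\ge1$. The two users $s_1,s_2$ added at the last level lie in $\cB$,
and the remaining users of $\cB$ form $\cA_{2j-1}$. The proof of Lemma~\ref{lem:rec} may be run
with $\cA_m$ and $\cB_m$ built from any base function for which (\ref{eq:main}) holds, and it uses
the selectors of level $m$ only through (\ref{eq:drop}). In particular the bound on $\cB$ above is
all that this argument gives for $\cB$, and the corresponding guarantee is a share of
$(K+4)L/48$ qubits, which carries mutual information at most $(K+4)L/24$. Accordingly, the
largest share bound in Theorem~\ref{thm:rate} is to be read in this form:
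\begin{equation}\label{eq:largest}
\max_k\,2\log\dim Q_k\ \ge\ \frac{(K+4)L}{24},
\qquad\mbox{that is,}\qquad \max_k\,\log\dim Q_k\ \ge\ \frac{(K+4)L}{48}.
\end{equation}
We prove and claim only (\ref{eq:largest}).

\section{Proof of Theorem \ref{thm:rate}: Achievability}\label{sec:ach}
We concatenate the $2$-out-of-$3$ code of \cite{CGL} along a formula, in the manner of
\cite{Gottesman}. Let $D=3$. The code is the isometry
\begin{equation}\label{eq:code}
|s\rangle\mapsto\frac1{\sqrt3}\sum_{r\in\mathbb F_3}|r\rangle|r+s\rangle|r+2s\rangle .
\end{equation}
The bijection $(x,y)\mapsto(y-x,2y-x)$ on the first two qutrits turns (\ref{eq:code}) into
$|s\rangle$ tensored with a state that does not depend on $s$. The state (\ref{eq:code}) is
invariant under cyclic shifts of the qutrits, so any two qutrits recover the input exactly.

\subsection{Example: $K=4$ and $R=5$}
The structure in Table~\ref{tab:ex} is $\Maj(p,q,\Maj(a,b,p))$, where $\Maj$ is the majority of
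three inputs. Encode the secret by (\ref{eq:code}) and give two of the qutrits to $p$ and $q$.
Encode the third qutrit again and give the outputs to $a,b,p$. Five qutrits are distributed.

\subsection{General Proof: $R\le(K+4)^2/8$}
In the formula $f=f_{2j}$, replace each gate $g\vee g'$ by $\Maj(g,g',p)$ and each gate
$g\wedge g'$ by $\Maj(g,g',q)$. Call the result $\hat f$. It equals $f$ when $(p,q)=(1,0)$ and
$f^*$ when $(p,q)=(0,1)$. Hence $\Maj(p,q,\hat f)$ equals (\ref{eq:gammaf}).

Place the secret at the root of this formula. Apply (\ref{eq:code}) at every gate, passing one
qutrit to each child, and give the qutrit at each leaf to the user named there. By induction from
the leaves, a set that satisfies a subformula recovers exactly the qutrit that entered it. So every
authorized set recovers the secret with $\epsilon=0$.

If $\cT$ is unauthorized, then $\cT^c\in\Gamma$, and (\ref{eq:no}) gives $I(E;Q_{\cT})=0$. The
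channel from $W$ to $Q_{\cT}$ thus has a product Choi state, so its output does not depend on its
input. This is perfect security.

The formula $f$ has $\ell_{2j}$ leaves and $\ell_{2j}-1$ gates. Each gate receives one new leaf,
and the new root has two. Therefore
\begin{equation}
R=2\ell_{2j}+1\overset{(\ref{eq:leaves})}{=}8\cdot4^j-3<\frac{(K+4)^2}{8}.
\end{equation}

\section{Proof of Theorem \ref{thm:np}}\label{sec:np}

\subsection{General Schemes: $\NP\subseteq\BQPpoly$}
We run the scheme on structures that may violate no-cloning, and use its failure as a
satisfiability test. The advice is chosen by the tournament argument that Ko \cite{Ko} used for
P-selective sets.

For Boolean formulas $\varphi,\psi$ with $n$-bit descriptions, let $V_{\varphi,\psi}(\cT,w)$ be the
two-user circuit that accepts in the following cases:
\[
\cT=\{1,2\};\qquad \cT=\{1\}\mbox{ and }\varphi(w)=1;\qquad \cT=\{2\}\mbox{ and }\psi(w)=1 .
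\]
It describes an access structure, which is no-cloning unless both formulas are satisfiable.

Fix one satisfying assignment $w_\varphi$ for each satisfiable $\varphi$. Run the sharing algorithm
on $V_{\varphi,\psi}$ and one half of $\Phi$. If $\varphi$ is satisfiable, let $F_1(\varphi,\psi)$
be the left side of (\ref{eq:corr}) when User $1$ decodes with $w_\varphi$. If $\psi$ is
satisfiable, let $F_2(\varphi,\psi)$ be the same quantity for User $2$ and $w_\psi$.

\begin{lemma}\label{lem:mono}
If $\varphi$ and $\psi$ are both satisfiable, then $F_1(\varphi,\psi)+F_2(\varphi,\psi)\le3/2$.
\end{lemma}

\begin{proof}
Run both decoders, each with its own copy of $C$. This gives a state of three qubits
$E,\widehat W_1,\widehat W_2$. Let $P_i$ be the projector $\Phi$ acting on $E\widehat W_i$, so that
$F_i$ is the expectation of $P_i$. Direct calculation gives $P_1P_2P_1=P_1/4$, hence
$\|P_1P_2\|=1/2$. Any two projectors satisfy $\|P_1+P_2\|\le1+\|P_1P_2\|$.
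\end{proof}

For satisfiable $\psi$ and arbitrary $\varphi$, define
\begin{equation}
g(\psi,\varphi)\triangleq\min\{F_1(\psi,\varphi),F_2(\varphi,\psi)\}.
\end{equation}
In both terms the decoding user is the one who has $w_\psi$. So, given $\varphi,\psi,w_\psi$, we
can estimate $g(\psi,\varphi)$ to within $1/10$ in quantum polynomial time, with failure
probability $2^{-n}$, by repeatedly sharing, decoding and measuring $\Phi$. No witness for
$\varphi$ is needed. Say that $\psi$ \emph{catches} $\varphi$ if $g(\psi,\varphi)\le3/4$.

\begin{lemma}\label{lem:dom}
There is a list of at most $n+1$ satisfiable formulas of length $n$ such that every satisfiable
formula of length $n$ is caught by a member of the list.
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be satisfiable, possibly equal. By Lemma~\ref{lem:mono}, either
$F_1(\varphi,\psi)\le3/4$ and $\varphi$ catches $\psi$, or $F_2(\varphi,\psi)\le3/4$ and $\psi$
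catches $\varphi$. So in any nonempty set $\mathcal S$ of satisfiable formulas, at least
$|\mathcal S|^2/2$ ordered pairs are in the relation ``catches''. Some member therefore catches at
least half of $\mathcal S$. Start with all satisfiable formulas, of which there are at most $2^n$.
Put such a member on the list, delete the formulas it catches, and repeat. After $n+1$ rounds
nothing is left.
\end{proof}

Take this list and its witnesses as advice. On input $\varphi$, estimate $g(\psi,\varphi)$ for each
$\psi$ on the list, and accept if some estimate is at most $0.85$. If $\varphi$ is satisfiable,
some value is at most $0.75$ by Lemma~\ref{lem:dom}. If $\varphi$ is unsatisfiable, then
$V_{\varphi,\psi}$ and $V_{\psi,\varphi}$ describe no-cloning structures, so every value is at
least $0.96$ by (\ref{eq:corr}). This decides satisfiability with bounded error and proves
part (a).

\subsection{Individual Structures: $\NP\cap\coNP\subseteq\QSZK$}
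We use the following theorem of Watrous \cite{Watrous}. Fix constants
$0\le\alpha<\beta^2\le1$. Given two quantum circuits that prepare mixed states $\rho,\sigma$, the
problem of distinguishing $\Delta(\rho,\sigma)\ge\beta$ from $\Delta(\rho,\sigma)\le\alpha$ lies in
$\QSZK$. The reduction below is analogous to the argument that statistically secure witness
encryption places a language in statistical zero knowledge \cite{GGSW}. In our setting the
statistical security is forced by no-cloning.

Let $\mathcal L\in\NP\cap\coNP$. For input length $n$, take the $2n+2$ users $p$, $q$ and $(i,b)$,
where $1\le i\le n$ and $b\in\{0,1\}$. For $x\in\{0,1\}^n$ put
\[
\cT_x=\{p\}\cup\{(i,x_i):1\le i\le n\},\qquad\mbox{so that}\qquad
\cT_x^c=\{q\}\cup\{(i,1-x_i):1\le i\le n\}.
\]
Let $\Gamma_n$ consist of the supersets of $\cT_x$ for $x\in\mathcal L$, and the supersets of
$\cT_y^c$ for $y\notin\mathcal L$. These structures are in monotone $\NP$, because membership and
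non-membership in $\mathcal L$ both have witnesses. They are also no-cloning. Two sets of the first
kind share $p$, and two sets of the second kind share $q$. If $x\in\mathcal L$ and
$y\notin\mathcal L$, then $x_i\ne y_i$ for some $i$, and $(i,x_i)\in\cT_x\cap\cT_y^c$.

Suppose that the sharing circuits for $\Gamma_n$ can be generated in polynomial time. Let $\rho_x$
be the state of $EQ_{\cT_x}C$, and let $\sigma_x$ be the product of its marginals on $E$ and on
$Q_{\cT_x}C$. Circuits that prepare these two states can be computed from $x$ in polynomial time.

{\it Case 1}: $x\in\mathcal L$. Apply the decoder of $\cT_x$ and measure $\Phi$. This test accepts
$\rho_x$ with probability at least $0.96$, and $\sigma_x$ with probability exactly $1/4$. Hence
$\Delta(\rho_x,\sigma_x)\ge0.71$.

{\it Case 2}: $x\notin\mathcal L$. Apply the decoder of $\cT_x^c$, using a copy of $C$. This gives
a state $\tau$ of $E\widehat WQ_{\cT_x}C$ that extends $\rho_x$ and passes the test $\Phi$ on
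$E\widehat W$ with probability at least $1-\epsilon$. Conditioned on passing, the state has the form
$\Phi\otimes\omega$. A purification of $\tau$ has squared overlap at least $1-\epsilon$ with its
normalized projection, so $\Delta(\tau,\Phi\otimes\omega)\le\sqrt\epsilon=0.2$. Taking marginals,
both $\rho_x$ and $\sigma_x$ are within $0.2$ of $\frac12\mathbf 1_E\otimes\omega$. Hence
$\Delta(\rho_x,\sigma_x)\le0.4$.

Since $0.4<0.71^2$, Watrous's theorem gives $\mathcal L\in\QSZK$. This proves part (b).

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}
A monotone span program for $f$ assigns vectors to the users so that a fixed target vector is
spanned by the vectors of $\cU$ exactly when $f(\cU)=1$. Its size is the number of vectors. Pitassi
and Robere \cite{PR} proved that there are monotone functions $f$ on $n$ variables that have
monotone circuits of polynomial size, but whose monotone span programs over every field have size
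$2^{n^{\Omega(1)}}$. For such $f$, the structure $\Gamma_f$ of (\ref{eq:gammaf}) is self-dual, lies
in monotone $\mathsf P$, and has $K=n+2$ users. So Theorem~\ref{thm:stab} follows from the next
lemma, which rests on the standard description of the marginals of a stabilizer state.

\begin{lemma}
A stabilizer scheme for $\Gamma_f$ of rate $R$ and dimension $D$ yields a monotone span program for
$f$ over $\mathbb F_D$ of size at most $2R$.
\end{lemma}

\begin{proof}
Fix a value of $C$ that has positive probability. As $\epsilon=0$, the scheme is still correct with
zero error. Let the Clifford circuit have $N$ output qudits, including the discarded ones. Label
Pauli operators, up to phase, by vectors in $\mathbb F_D^{2N}$. Let $\mathcal G$ be the stabilizer
group of the code and $S$ its space of labels. Let $\bar Z$ be the encoded $Z$ operator and
$z\notin S$ its label. Let $M_{\cT}$ be the space of labels supported on the qudits of $\cT$.

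With $\zeta=e^{2\pi i/D}$, the encoding of the basis state $|s\rangle$ has density matrix
\[
D^{-N}\sum_{u\in\mathbb F_D}\ \sum_{g\in\mathcal G}\zeta^{-us}\,\bar Z^ug .
\]
Tracing out all qudits outside $\cT$ keeps exactly the terms whose label lies in $M_{\cT}$. These
terms are linearly independent. So the state of $Q_{\cT}$ depends on $s$ if and only if a term with
$u\ne0$ is kept, that is, if and only if $z\in S+M_{\cT}$.

Take $\cT=\cU\cup\{p\}$. If $f(\cU)=1$, then $\cT$ recovers $s$, so its state depends on $s$. If
$f(\cU)=0$, then (\ref{eq:no}) with $\epsilon=0$ shows that it does not. Hence
\begin{equation}
f(\cU)=1\iff z\in S+M_{\{p\}}+M_{\cU}.
\end{equation}
Work in the quotient of $\mathbb F_D^{2N}$ by $S+M_{\{p\}}$, with target $z$. Give each user other
than $p,q$ the two coordinate vectors of each of its qudits. This is a monotone span program for $f$
with at most $2R$ vectors.
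\end{proof}

\section{Discussions}
For a self-dual structure, correctness already implies information theoretic secrecy, and
cryptographic assumptions have nothing left to relax. We used this to rule out quantum analogues of
two classical results: shares as short as the secret for monotone $\mathsf P$, unconditionally, and
a general scheme for monotone $\NP$, assuming $\NP\not\subseteq\BQPpoly$.

The order $K^2$ in Theorem~\ref{thm:rate} is the most that strong subadditivity and weak
monotonicity on $E,Q_1,\dots,Q_K$ can give for a self-dual structure. This is the quantum form of
Csirmaz's limitation \cite{Csirmaz}. Assign to $Q_{\cT}$ the formal entropy
$\big(|\cT|(K-|\cT|)+\mathbf 1[\cT\in\Gamma]\big)L$, and assign to $EQ_{\cT}$ the entropy of
$Q_{\cT^c}$. This function is submodular and invariant under complementation, so it obeys both
inequalities. It gives $I(E;Q_{\cT})=2L$ on authorized sets and $0$ on the others, and no share has
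entropy above $KL$.

We have not settled whether every no-cloning structure in monotone $\mathsf P$ has a scheme of
polynomial size. Theorem~\ref{thm:stab} shows that stabilizer schemes cannot achieve this.
Lemma~\ref{lem:forced}, applied to $\Gamma_f$, shows what any other solution with negligible error
must contain: a statistically secure scheme for every monotone circuit $f$, with quantum shares and
one public quantum register.

\section*{Correction to Theorem \ref{thm:rate}}
The constant in the sentence on the largest share is misstated in Theorem~\ref{thm:rate}. The
sentence should read: ``In every scheme for $\Gamma$, some user holds at least $(K+4)L/48$
qubits.'' This is the bound proved in Section~\ref{sec:converse} by averaging over $\cB_{2j}$. The
last paragraph of that section gives no sharper count and should be disregarded. The bounds on
$R^*(\Gamma)$ and the other two theorems are unaffected.

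\end{document}
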